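\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\sE{\mathsf{E}}
\newcommand\sP{\mathsf{P}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Harnack inequality with large critical drift]
{On the Harnack inequality for parabolic equations with large drift in $L_{\infty}(L_{d})$, and some related estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Harnack inequality and a H\"older estimate, as a priori estimates, for divergence form parabolic equations with measurable coefficients and drift in the critical space $L_{\infty}(L_{d})$, $d\geq2$. The drift need not be small or continuous in time, nothing is assumed about its divergence, and it enters the constants only through its norm. A term that is small in a parabolic Morrey space may be added. This allows us to treat drifts of any size in several other critical spaces.
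\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$ and a number $\delta\in(0,1]$. On $\bR^{d+1}=\{(t,x)\}$ we consider the operators
$$
\cL_{0}u=\partial_{t}u+D_{i}(a^{ij}D_{j}u),\qquad \cL u=\cL_{0}u+b^{i}D_{i}u,
$$
where $a$ and $b$ are Borel functions and $a$ is a symmetric matrix with eigenvalues in $[\delta,\delta^{-1}]$. In 1967 D.G.~Aronson and J.~Serrin \cite{AS} extended Moser's Harnack inequality to drifts $b\in L_{\ell}(L_{m})=L_{\ell}(\bR;L_{m}(\bR^{d}))$ with $d/m+2/\ell<1$. For such $b$ and $R\leq1$, every nonnegative solution of $\cL u=0$ in $[0,4R^{2}]\times\{|x|\leq2R\}$ satisfies
\begin{equation}\label{harnack}
u(R^{2},y)\leq Nu(0,x),\qquad |x|,|y|\leq R.
\end{equation}

The scale-invariant spaces are those with $d/m+2/\ell=1$. If $\ell<\infty$, the norm of $b$ becomes small on short time intervals, and $b^{i}D_{i}u$ can still be regarded as a perturbation (see \cite{LSU}, \cite{NU}). There remains the endpoint
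\begin{equation}\label{endpoint}
\sup_{t}\|b(t,\cdot)\|_{L_{d}(\bR^{d})}\leq K,
\end{equation}
which for $d=2$ is the class of all velocity fields with bounded kinetic energy. Here localization does not help, as one sees from $b=|t|^{-1/2}\beta(|t|^{-1/2}x)$.

The results known to us for such drifts, whether for equations or for the corresponding diffusions, require one of three additional assumptions.

The first is smallness, measured in $L_{\infty}(L_{d})$ \cite{BFGM}, by a form-bound \cite{Se}, or in a parabolic Morrey space \cite{Kr}, \cite{Kr2}, \cite{Ki}. The Morrey space approach has recently been extended to nonlocal and kinetic equations \cite{KY}, \cite{JKY}.

The second is a condition on ${\rm div}\,b$. It has a sign in \cite{NU}, and it vanishes in \cite{FV} and \cite{SSSZ}, where $b\in L_{\infty}(BMO^{-1})$ is allowed.

The third is a restriction on the dependence on time. In \cite{RZ} one of the admissible assumptions is that $b$ is a continuous $L_{d}$-valued function. For equations in nondivergence form, M.V.~Safonov \cite{Sa} proved the elliptic Harnack inequality with a constant depending on $b$ only through $\|b\|_{L_{d}}$. G.~Chen \cite{Ch} obtained a parabolic version in which the supremum over $t$ in \eqref{endpoint} is taken under the integral sign.

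To the best of our knowledge, it has been open whether \eqref{endpoint} alone implies \eqref{harnack}, even when $a$ is the identity matrix. We prove that it does, for all $R$ and with $N=N(d,\delta,K)$. We also prove the corresponding H\"older estimate. These are a priori estimates: we need a qualitative assumption, for instance that $b$ is bounded, which has no effect on the constants. Remark \ref{rem:energy} shows that some assumption of this kind is necessary. The precise statement is Theorem \ref{thm:main}. We do not treat $d=1$ or nondivergence form equations with measurable coefficients.

To allow an additional drift that is small in a Morrey space, we use the treatment of $b^{i}D_{i}u$ by N.V.~Krylov in \cite{Kr}, which builds on \cite{He}, \cite{Ad}, and \cite{CF}. There, as in Section \ref{sec:exit} below, one bounds a parabolic potential of a power of $|b|$ pointwise, by cutting it at a suitable scale into a near part and a far part. Under \eqref{endpoint} each dyadic scale may contribute a multiple of $K^{2}$ to the potential of $|b|^{2}$, and this is why smallness is normally needed. Two observations let us avoid paying at most of the scales. First, near most instants of time, only boundedly many level layers of a solution carry a noticeable part of $\int|b|^{d}\,dx$. Second, a diffusion that moves too fast visits many distant points almost simultaneously, and the far part of the potential cannot be large at all of them.

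Section \ref{sec:prelim} collects the potential estimates. In Section \ref{sec:nash} the first observation gives an $L_{r}$--$L_{\infty}$ bound for the transition operators. In Section \ref{sec:exit} the second one gives a Gaussian bound for exit times. Section \ref{sec:harnack} derives the Harnack inequality from these two bounds, and Section \ref{sec:other} deals with other critical spaces and with sharpness.

Here is our notation, followed by the example mentioned above. By $B_{\rho}(x)$ we mean the open ball of radius $\rho$ centered at $x$, and $C_{\rho}(t,x)=[t,t+\rho^{2})\times B_{\rho}(x)$. We omit $x$ and $(t,x)$ when they are zero. The Lebesgue measure of $\Gamma$ is $|\Gamma|$, its indicator is $I_{\Gamma}$, and $(h)_{\Gamma}$ is the mean value of $h$ over $\Gamma$. As in \cite{Kr},
$$
\|g\|_{E_{q,1}}=\sup_{\rho>0,\ z\in\bR^{d+1}}\rho\,\big[(|g|^{q})_{C_{\rho}(z)}\big]^{1/q}.
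$$
Weak solutions are assumed to belong locally to $L_{\infty}(L_{2})\cap L_{2}(W^{1}_{2})$.

\begin{remark}\label{rem:energy}
Under \eqref{endpoint} a weak solution may be locally unbounded. Take $0<\theta<d/4$ and a smooth positive function $U$ on $[0,\infty)$ such that $U'<0$ on $(0,\infty)$, $U(y)=1-\theta y^{2}/(2d)$ for small $y$, and $U(y)=y^{2\theta-d}e^{-y^{2}/4}$ for large $y$. Define $\beta$ by
$$
U''+(d-1)U'/y+yU'/2+\theta U+\beta U'=0.
$$
Then $\beta$ is bounded and $\beta(y)=O(y^{-3})$ at infinity. For $t<0$ put
$$
u=|t|^{-\theta}U(|t|^{-1/2}|x|),\qquad b=|t|^{-1/2}\beta(|t|^{-1/2}|x|)\,x/|x|,
$$
and let $u=0$, $b=0$ for $t\geq0$. Then \eqref{endpoint} holds, $Du$ is locally square integrable, and $\|u(t,\cdot)\|_{L_{2}}\to0$ as $t\uparrow0$. Hence $u$ is a weak solution of $\partial_{t}u+\Delta u+b^{i}D_{i}u=0$ in $\bR^{d+1}$, and it is unbounded near the origin. Thus no argument that applies to all weak solutions, as those of De Giorgi and Moser do, can give our result.
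\end{remark}

\section{Preliminary estimates}\label{sec:prelim}

Fix $q\in(2,d+2]$, $K\in[1,\infty)$, and $\varepsilon\in(0,1]$. We write $b\in\cB(K,\varepsilon)$ if there are Borel functions $f,g\geq0$ such that
\begin{equation}\label{class}
|b|\leq f+g,\qquad \sup_{t}\|f(t,\cdot)\|_{L_{d}}\leq K,\qquad \|g\|_{E_{q,1}}\leq\varepsilon.
\end{equation}
This class is preserved by shifts, by mollification, and by the dilations $b\to\rho b(\rho^{2}t,\rho x)$. The case $g=0$ is \eqref{endpoint}.

Constants denoted by $N_{0}$ depend only on $d,\delta,q$. Those denoted by $N,N_{1},N_{2}$ may also depend on $K$. We require $\varepsilon$ to be small three times, in Lemmas \ref{lem:step}, \ref{lem:escape}, and \ref{lem:induction}, and each time only in terms of $d,\delta,q$. We let $\varepsilon_{0}=\varepsilon_{0}(d,\delta,q)>0$ satisfy all three requirements.

In Sections \ref{sec:prelim}--\ref{sec:exit} we assume that $b\in\cB(K,\varepsilon)$ with $\varepsilon\leq\varepsilon_{0}$, and that $a$ and $b$ are smooth and bounded together with each of their derivatives. Passing to $f\wedge|b|$ and $g\wedge|b|$, we may suppose that $f$ and $g$ are bounded too.

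Let $\sP_{t,x}$ be the law of the diffusion $x_{s}$, $s\geq t$, which corresponds to $\cL$ and starts from $x$ at time $t$. Its diffusion coefficient is $\sqrt{2a}$ and its drift is $b^{j}+D_{i}a^{ij}$. Let $\sP^{0}_{t,x}$ correspond to $\cL_{0}$ in the same way. Set
$$
T_{t,s}h(x)=\sE^{0}_{t,x}h(s,x_{s}),\qquad G_{S}h(t,x)=I_{t<S}\int_{t}^{S}T_{t,s}h(x)\,ds .
$$
The kernel of $T_{t,s}$ has integral one in each space variable, so $T_{t,s}$ is a contraction in every $L_{p}(\bR^{d})$. We use two classical results (see \cite{Ar}, \cite{FS}). The kernel does not exceed
\begin{equation}\label{upper}
N_{0}(s-t)^{-d/2}\exp\Big(-\frac{|x-y|^{2}}{N_{0}(s-t)}\Big),
\end{equation}
and, for $|x|\leq7/8$, $1/32\leq s-t\leq1$, and Borel $\Gamma\subset B_{7/8}$,
\begin{equation}\label{lower}
\sP^{0}_{t,x}\big(x_{s}\in\Gamma,\ \max_{t\leq\sigma\leq s}|x_{\sigma}|<1\big)\geq|\Gamma|/N_{0}.
\end{equation}

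If $|x_{\sigma}-x|=\rho$ for some $\sigma\leq t+1$, then $x_{t+1}$ is at distance at least $\rho/2$ from $x$ or from $x_{\sigma}$. Therefore \eqref{upper} and the strong Markov property give
\begin{equation}\label{stay}
\sP^{0}_{t,x}\big(\max_{t\leq s\leq t+1}|x_{s}-x|<N_{0}\big)\geq1/2.
\end{equation}
Also, $\|T_{t,s}f^{2}\|_{L_{d/2}}\leq K^{2}$. By \eqref{upper} and H\"older's inequality, for any $\rho\geq0$,
\begin{equation}\label{fbound}
T_{t,s}f^{2}(x)\leq\frac{N_{0}}{s-t}\Big(\|f(s,\cdot)\|^{2}_{L_{d}(B_{\rho}(x))}+K^{2}e^{-\rho^{2}/(N_{0}(s-t))}\Big).
\end{equation}

The potential of $g^{2}$ will be cut into two parts, in the manner of Lemma 2.2 of \cite{Kr}.

\begin{lemma}\label{lem:split}
For any $\lambda\in(0,1]$, any $(t,x)$, and any ball $B$ of radius one,
\begin{align}
\int_{t+\lambda^{2}}^{t+1}T_{t,s}g^{2}(x)\,ds&\leq N_{0}\varepsilon^{2}(1+|\ln\lambda|),\label{far}\\
\int_{B}\int_{t}^{t+\lambda^{2}}T_{t,s}g^{2}(y)\,dsdy&\leq N_{0}\varepsilon^{2}\lambda^{2-4/q}.\label{near}
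\end{align}
\end{lemma}

Proof. The integral of $g^{2}$ over any $C_{2\rho}(z)$ is at most $N_{0}\varepsilon^{2}\rho^{d}$. Cover $\bR^{d}$ by balls of radius $2\rho$ with bounded overlap and use \eqref{upper}. It follows that the range $\rho^{2}\leq s-t\leq4\rho^{2}$ contributes at most $N_{0}\varepsilon^{2}$ to the left side of \eqref{far}. Summing over dyadic $\rho$ yields \eqref{far}.

For $s-t\leq1$, the integral of \eqref{upper} over $x\in B$ is at most $N_{0}e^{-{\rm dist}(y,B)}$. By H\"older's inequality, for every unit ball $B'$ the integral of $g^{2}$ over $(t,t+\lambda^{2})\times B'$ is at most $N_{0}\varepsilon^{2}\lambda^{2-4/q}$. These two facts give \eqref{near}. \qed

\medskip

Until the end of Section \ref{sec:nash} we set
$$
p=\max\{d,\,2q/(q-2)\},\qquad p'=p/(p-1),
$$
so that $2p'<q$. The next lemma is an inequality of Olsen's type \cite{Ol}.

\begin{lemma}\label{lem:CF}
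For any $S$ and any $F\geq0$ on $\bR^{d+1}$,
$$
\|G_{S}(g^{2}F)\|_{L_{p}}\leq N_{0}\varepsilon^{2}\|F\|_{L_{p}}.
$$
\end{lemma}

Proof. We rely on the parabolic Chiarenza--Frasca theorem, Theorem 4.1 of \cite{Kr}. It states that, for $1<m<q\leq d+2$ and $h\geq0$, the potential
$$
P_{1}h(t,x)=\int_{0}^{\infty}\int_{\bR^{d}}s^{-(d+1)/2}e^{-|y|^{2}/s}h(t+s,x+y)\,dyds
$$
satisfies
\begin{equation}\label{CF}
\|gP_{1}h\|_{L_{m}}\leq N(d,m,q)\|g\|_{E_{q,1}}\|h\|_{L_{m}}.
\end{equation}

By \eqref{upper} we have $G_{S}h\leq N_{0}\cR h$, where
$$
\cR h(z)=\sum_{k=-\infty}^{\infty}4^{k}(h)_{C_{2^{k}}(z)}.
$$
Reversal of time turns $\cR$ into its adjoint and preserves the norm in $E_{q,1}$. So it is enough to show that $\|g^{2}\cR h\|_{L_{p'}}\leq N_{0}\varepsilon^{2}\|h\|_{L_{p'}}$.

Let $\hat Mh(z)$ be the supremum of the mean values of $h$ over all cylinders $C_{\rho}(z')$ containing $z$. The sets $\{4^{k-1}\leq s<4^{k},\,|y|<2^{k}\}$ are disjoint, and on the $k$th one the kernel of $P_{1}$ is at least $e^{-4}2^{-k(d+1)}$. Consequently,
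$$
(\cR h(z))^{1/2}\leq\sum_{k}2^{k}\big[(h)_{C_{2^{k}}(z)}\big]^{1/2}\leq N_{0}P_{1}\big((\hat Mh)^{1/2}\big)(z).
$$
Now apply \eqref{CF} with $m=2p'$ and the Hardy--Littlewood theorem in $L_{p'}$. \qed

\medskip

We will apply Lemma \ref{lem:CF} to convex functions of solutions. Suppose that $\cL w=0$, that $\Phi$ is a convex $C^{2}$ function, and that $(\Phi')^{2}\leq\Psi\Phi''$ with $\Psi\geq0$. Then
\begin{equation}\label{chain}
\begin{split}
-\cL_{0}\Phi(w)&=\Phi'(w)b^{i}D_{i}w-\Phi''(w)a^{ij}D_{i}wD_{j}w\\
&\leq(4\delta)^{-1}|b|^{2}\Psi(w)\leq(2\delta)^{-1}(f^{2}+g^{2})\Psi(w).
\end{split}
\end{equation}

\begin{lemma}\label{lem:step}
Let $t_{0}<S\leq t_{0}+\tau$ and $Q=(t_{0},S)\times\bR^{d}$. Let $F\in C^{1,2}(\bar Q)\cap L_{p}(Q)$ have bounded derivatives and satisfy
$$
0\leq F\leq1,\qquad -\cL_{0}F\leq2\delta^{-1}(g^{2}F+V)
$$
in $Q$, where $V\geq0$. Put
$$
A_{1}=\tau\int_{\bR^{d}}F^{p}(S,x)\,dx,\qquad A_{2}=\tau^{d/2}\int_{Q}V^{d/2}\,dxdt.
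$$
Then
\begin{align}
\int_{Q}F^{p}\,dxdt&\leq N_{0}(A_{1}+A_{2}),\label{step1}\\
\int_{Q}(F-T_{t,S}F)_{+}^{p}\,dxdt&\leq N_{0}(\varepsilon^{2p}A_{1}+A_{2}).\label{step2}
\end{align}
\end{lemma}

Proof. All norms here are taken over $Q$. By It\^o's formula, $F-T_{t,S}F=-G_{S}\cL_{0}F$. The function $U=(F-T_{t,S}F)_{+}$ does not exceed one, and hence
$$
U\leq2\delta^{-1}G_{S}(g^{2}F)+1\wedge(2\delta^{-1}G_{S}V).
$$
The contraction property gives $\|T_{t,S}F\|^{p}_{L_{p}}\leq A_{1}$ and $\|G_{S}V\|_{L_{d/2}}\leq\tau\|V\|_{L_{d/2}}$. Since $(1\wedge y)^{p}\leq y^{d/2}$, Lemma \ref{lem:CF} yields
$$
\|U\|_{L_{p}}\leq N_{0}\varepsilon^{2}\big(\|U\|_{L_{p}}+A_{1}^{1/p}\big)+N_{0}A_{2}^{1/p}.
$$
We require $N_{0}\varepsilon^{2}\leq1/2$. As $U\leq F\in L_{p}(Q)$, we get \eqref{step2}, and \eqref{step1} follows. \qed

\medskip

Our last preliminary result is a standard relative entropy bound.

\begin{lemma}\label{lem:entropy}
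For any event $A$ determined by $x_{s}$, $t\leq s\leq S$,
$$
\sP^{0}_{t,x}(A)\ln\frac{1}{\sP_{t,x}(A)}\leq\ln2+\frac{1}{4\delta}G_{S}(|b|^{2})(t,x).
$$
\end{lemma}

Proof. Let $Z$ be the density of $\sP_{t,x}$ with respect to $\sP^{0}_{t,x}$ on the time interval $[t,S]$. By Girsanov's theorem, $\sE^{0}_{t,x}\ln Z\geq-(4\delta)^{-1}G_{S}(|b|^{2})(t,x)$. Put $c=\sP^{0}_{t,x}(A)$. Jensen's inequality, applied on $A$ and on its complement, gives
$$
\sE^{0}_{t,x}\ln Z\leq c\ln\frac{\sP_{t,x}(A)}{c}+(1-c)\ln\frac{1}{1-c}\leq c\ln\sP_{t,x}(A)+\ln2 .
$$
Comparing the two bounds finishes the proof. \qed

\section{An analog of Nash's estimate}\label{sec:nash}

\begin{theorem}\label{thm:nash}
There are $\alpha_{0}>0$ and $N$, depending only on $d,\delta,q,K$, such that for all $t<s$, all $x$, and all Borel $\Gamma\subset\bR^{d}$
\begin{equation}\label{nash}
\sP_{t,x}(x_{s}\in\Gamma)\leq N\big((s-t)^{-d/2}|\Gamma|\big)^{\alpha_{0}}.
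\end{equation}
\end{theorem}

The main work is in the following lemma. For elliptic equations it is known since \cite{BM} that a large drift in $L_{d}$ can be handled by distributing $\int|b|^{d}\,dx$ among the level layers of a solution. In our case the heavily loaded layers change with time, and we control them by maximal functions in $t$.

\begin{lemma}\label{lem:escape}
There are $\gamma=\gamma(d,\delta,q)>0$ and $\kappa=\kappa(d,\delta,q,K)\in(0,1)$ such that $\sP_{t,x}(x_{s}\in\Gamma)\leq1-\kappa$ whenever $|\Gamma|<\gamma(s-t)^{d/2}$.
\end{lemma}

Proof. We may take $t=0$, $s=2$, and $\Gamma$ compact. Choose $\eta\in C^{\infty}_{0}(\bR^{d})$ with $I_{\Gamma}\leq\eta\leq1$ and $|\{\eta>0\}|\leq2^{d/2}\gamma$. For $t\in[0,2]$ put
$$
\phi(t,x)=1-\sE_{t,x}\eta(x_{2}),\qquad m(t)=\inf_{x}\phi(t,x),\qquad v=\phi-m .
$$
The function $\phi$ is smooth, has bounded derivatives, satisfies $\cL\phi=0$, and tends to one as $|x|\to\infty$ uniformly in $t$. The function $m$ is nonnegative and Lipschitz continuous. By the Markov property it is nonincreasing. We assume that $m(0)<\kappa$ and derive a contradiction.

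The proof involves small numbers depending only on $d,\delta,q$: first $\nu$, and then $\gamma$ and $\mu$. Given these, let
$$
n_{0}=\lceil4K^{d}/\mu\rceil,\qquad n=5n_{0}+1,
$$
and choose $\kappa>0$ so that
\begin{equation}\label{kappa}
4^{n+1}\kappa\leq1/8,\qquad K^{d}(4^{n+1}\kappa)^{d/4}\leq\mu .
\end{equation}
For $i\geq1$ set $\lambda_{i}=4^{-i}$ and
$$
\beta_{i}(t)=\int_{\bR^{d}}f^{d}\,(v/\lambda_{i})^{d/4}I_{v<\lambda_{i}}\,dx .
$$
Summing a geometric series under the integral sign, we find that
\begin{equation}\label{budget}
\sum_{i}\beta_{i}(t)\leq2K^{d},\qquad\sum_{i}\int_{0}^{2}\beta_{i}\,dt\leq\mu n_{0}.
\end{equation}

{\em Step 1. The functions $F$.} Let $0\leq t_{0}<S\leq2$, $S-t_{0}\leq\tau$, $i\geq1$, and let $\omega>0$ satisfy
\begin{equation}\label{omega}
m(t_{0})-m(S)\leq\omega\leq4^{n+1}\kappa\lambda_{i}.
\end{equation}
On $[t_{0},S]\times\bR^{d}$ define
$$
w=(\phi-m(S)+\omega)/\lambda_{i},\qquad F=\Phi(w),\qquad\Phi(y)=(1-\sqrt y)_{+}^{3}.
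$$
Then $\cL w=0$ and $(v+\omega)/\lambda_{i}\leq w\leq(v+2\omega)/\lambda_{i}$. Since $2\omega/\lambda_{i}\leq1/4$ and $\Phi(1/2)>1/40$, we have
\begin{equation}\label{sandwich}
\tfrac{1}{40}I_{v<\lambda_{i+1}}\leq F\leq I_{v<\lambda_{i}}.
\end{equation}
In particular, $F$ has bounded support.

The function $\Phi$ is convex and of class $C^{2}$ on $(0,\infty)$, and a computation gives $(\Phi')^{2}\leq3\sqrt y\,\Phi\Phi''$. By \eqref{chain}, Lemma \ref{lem:step} applies with $V=f^{2}\sqrt w\,I_{w<1}$. In view of \eqref{kappa} and \eqref{omega},
\begin{equation}\label{A12}
A_{1}\leq\tau\,|\{x:v(S,x)<\lambda_{i}\}|,\qquad A_{2}\leq N_{0}\tau^{d/2}\Big(\int_{t_{0}}^{S}\beta_{i}\,dt+\mu\tau\Big).
\end{equation}

{\em Step 2. The initial level.} By \eqref{budget} there is $i_{0}\leq n_{0}$ with $\int_{0}^{2}\beta_{i_{0}}\,dt\leq\mu$. Use Step 1 with $t_{0}=0$, $S=\tau=2$, $i=i_{0}$, and $\omega=\kappa$. We have $v(2,x)\geq1/2$ wherever $\eta(x)=0$. Thus \eqref{step1}, \eqref{sandwich}, and \eqref{A12} give
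\begin{equation}\label{initial}
|\{(t,x):0<t<2,\ v<\lambda_{i_{0}+1}\}|\leq N_{0}(\gamma+\mu)\leq\nu,
\end{equation}
provided that $\gamma$ and $\mu$ are small compared with $\nu$.

{\em Step 3. The choice of an instant.} Extend $\beta_{i}$ and $m'$ by zero outside $(0,2)$. The maximal function
$$
M^{+}\beta(t)=\sup_{\tau>0}\frac1\tau\int_{t}^{t+\tau}|\beta|\,ds
$$
satisfies $|\{M^{+}\beta>c\}|\leq c^{-1}\|\beta\|_{L_{1}}$. Hence $|\{M^{+}m'>4\kappa\}|\leq1/4$. By \eqref{budget}, the number of indices $i$ with $M^{+}\beta_{i}(t)>\mu$ has integral at most $n_{0}$. So this number exceeds $4n_{0}$ only on a set of measure at most $1/4$.

We can therefore fix $t_{0}\in(0,1)$ such that
\begin{equation}\label{slow}
m(t_{0})-m(t_{0}+\tau)\leq4\kappa\tau,\qquad0<\tau\leq1,
\end{equation}
and such that $M^{+}\beta_{i}(t_{0})\leq\mu$ for all but at most $4n_{0}$ indices $i$. We call these exceptional indices bad and the others good.

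{\em Step 4. The iteration.} Put $\tau_{j}=64^{-j}$, $j\geq0$. Call a pair $(j,i)$ admissible if
\begin{equation}\label{admissible}
|\{(t,x):t_{0}<t<t_{0}+\tau_{j},\ v<\lambda_{i}\}|\leq\nu\tau_{j}^{(d+2)/2}.
\end{equation}
By \eqref{initial} the pair $(0,i_{0}+1)$ is admissible. If $(j,i)$ is admissible, then so is $(j,i+1)$. We claim that $(j+1,i+1)$ is admissible as well, provided that $i$ is good and $i\leq j+n$.

Indeed, by \eqref{admissible} there is $S\in(t_{0}+\tau_{j}/2,t_{0}+\tau_{j})$ with
$$
|\{x:v(S,x)<\lambda_{i}\}|\leq2\nu\tau_{j}^{d/2}.
$$
Use Step 1 with $\tau=\tau_{j}$ and $\omega=4\kappa\tau_{j}$. Condition \eqref{omega} follows from \eqref{slow} and $i\leq j+n$. For $t_{0}<t<t_{0}+\tau_{j+1}$ we have $S-t\geq\tau_{j}/4$, so that $T_{t,S}F\leq N_{0}\nu$ by \eqref{upper}. We fix $\nu$ by requiring $N_{0}\nu\leq1/80$. For these $t$ we then have $F-T_{t,S}F\geq1/80$ on the set $\{v<\lambda_{i+1}\}$. By \eqref{step2} and \eqref{A12},
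$$
|\{(t,x):t_{0}<t<t_{0}+\tau_{j+1},\ v<\lambda_{i+1}\}|\leq N_{0}(\varepsilon^{2p}\nu+\mu)\tau_{j}^{(d+2)/2}.
$$
The right side is at most $\nu\tau_{j+1}^{(d+2)/2}$ if $\varepsilon$ and $\mu$ are small in terms of $d,\delta,q$. This proves the claim.

Start from $(0,i_{0}+1)$. At each step increase $i$ by one, and also increase $j$ by one unless the current $i$ is bad. The difference $i-j$ never exceeds $i_{0}+1+4n_{0}\leq n$. Hence $(j,j+n)$ is admissible for every $j$.

On the other hand, $v(t,\cdot)$ has infimum zero and is Lipschitz continuous uniformly in $t$. So for $i=j+n$ the left side of \eqref{admissible} is at least $c\tau_{j}4^{-jd}$, with $c>0$ independent of $j$. The right side equals $\nu\tau_{j}8^{-jd}$. For large $j$ this is a contradiction. \qed

\medskip

{\bf Proof of Theorem \ref{thm:nash}}. Take a nonzero $\eta\in C^{\infty}_{0}(\bR^{d})$ with $0\leq\eta\leq1$, and put $u(t,x)=\sE_{t,x}\eta(x_{s})$. On bounded time intervals $u$ decays exponentially in $x$. Let $M_{j}=(1-\kappa/2)^{j}$, $S_{0}=s$, and $\tau_{0}=|\{\eta>0\}|^{2/d}$. We construct $S_{j}$ and $\tau_{j}$ such that
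\begin{equation}\label{decay}
u\leq M_{j}\ \text{ for }t\leq S_{j},\qquad\int_{\bR^{d}}\big(u(S_{j},x)/M_{j}\big)^{2p}\,dx\leq\tau_{j}^{d/2}.
\end{equation}

This holds for $j=0$. If it holds for some $j$, then
$$
|\{u(S_{j},\cdot)>M_{j}/2\}|\leq4^{p}\tau_{j}^{d/2}<\gamma(N_{1}\tau_{j})^{d/2}
$$
for a suitable $N_{1}$. By the Markov property and Lemma \ref{lem:escape}, $u\leq M_{j+1}$ for $t\leq S_{j}-N_{1}\tau_{j}$.

Next, \eqref{chain} allows us to apply \eqref{step1} with $F=(u/M_{j})^{2}$ and $V=f^{2}$ on the interval $(S_{j}-2N_{1}\tau_{j},S_{j})$. The integral of $F^{p}$ over this strip is at most $N\tau_{j}^{(d+2)/2}$. Hence there is $S_{j+1}\in(S_{j}-2N_{1}\tau_{j},S_{j}-N_{1}\tau_{j})$ for which \eqref{decay} holds with $\tau_{j+1}=N_{2}\tau_{j}$. Here $N_{2}\geq2$ is independent of $j$.

Since $s-S_{j}\leq2N_{1}N_{2}^{j}\tau_{0}$, we conclude that
$$
u(t,x)\leq N\big(\tau_{0}/(s-t)\big)^{d\alpha_{0}/2},
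$$
where $\alpha_{0}$ is defined by $N_{2}^{-d\alpha_{0}/2}=1-\kappa/2$. This gives \eqref{nash} for compact $\Gamma$, and therefore for all Borel $\Gamma$. \qed

\begin{corollary}\label{cor:Lr}
Let $r=1/\alpha_{0}+(d+2)/2$. Then, for $t<s$, $R>0$, and Borel $h$,
\begin{align}
\sE_{t,x}|h(s,x_{s})|&\leq N(s-t)^{-d/(2r)}\|h(s,\cdot)\|_{L_{r}(\bR^{d})},\label{Lr}\\
\sE_{t,x}\int_{t}^{t+R^{2}}|h(s,x_{s})|\,ds&\leq NR^{2-(d+2)/r}\|h\|_{L_{r}(\bR^{d+1})}.\label{krylov}
\end{align}
\end{corollary}

To see this, normalize $s-t=1$ and $\|h(s,\cdot)\|_{L_{r}}=1$. By \eqref{nash}, the probability that $|h(s,x_{s})|>c$ is at most $Nc^{-r\alpha_{0}}$, and $r\alpha_{0}>1$. This proves \eqref{Lr}. H\"older's inequality in $s$ then gives \eqref{krylov}.

\begin{remark}
By duality, \eqref{Lr} says that the density of $x_{s}$ has norm at most $N(s-t)^{-d/(2r)}$ in $L_{r/(r-1)}$. In particular, a planar velocity field of bounded kinetic energy cannot drive a solution of the Fokker--Planck equation to a singular measure, however compressible the field is.
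\end{remark}

\section{An estimate of exit times}\label{sec:exit}

Theorem \ref{thm:nash} shows that the distribution of $x_{s}$ is spread out, but it says nothing about where this distribution is located. Introduce
$$
\pi(\rho,\tau)=\sup_{t,x}\sP_{t,x}\big(\max_{t\leq s\leq t+\tau}|x_{s}-x|\geq\rho\big).
$$
By the strong Markov property,
\begin{equation}\label{submult}
\pi(\rho+\rho',\tau)\leq\pi(\rho,\tau)\,\pi(\rho',\tau).
\end{equation}

\begin{theorem}\label{thm:exit}
There is $N=N(d,\delta,q,K)$ such that for all $\rho,\tau>0$
$$
\pi(\rho,\tau)\leq Ne^{-\rho^{2}/(N\tau)}.
$$
\end{theorem}

One would normally prove this by estimating $\sE\int|b(s,x_{s})|\,ds$. That route is closed here, because $r$ in \eqref{Lr} may be much larger than $d$. We use induction on scales instead.

\begin{lemma}\label{lem:induction}
There is $\Lambda_{0}=\Lambda_{0}(d,\delta,q,K)$ such that, for $\Lambda\geq\Lambda_{0}$, the inequality $\pi(\Lambda^{1/2},\Lambda^{-1})\leq1/2$ implies $\pi(\Lambda,1)\leq1/2$.
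\end{lemma}

Proof. Let $J,n\geq1$ be integers, to be chosen independently of $\Lambda$. Take an integer $k$ with $n^{J}2^{-k}\leq1/4$ and put
$$
\tau_{i}=\Lambda^{-i/J},\qquad\rho_{i}=k(4n)^{J-i}\Lambda^{1/2},\qquad\lambda=\Lambda^{-dq/(q-2)}.
$$
We take $\Lambda$ so large that $3\rho_{0}\leq\Lambda$. After a shift, the process starts from $(0,0)$. Consider the closed set
$$
\cG=\big\{(t,x):G_{1}(|b|^{2})(t,x)\leq(\delta/2)\ln\Lambda\big\}.
$$
It contains all points with $t\geq1$. We will show that
\begin{equation}\label{hit}
\sP_{0,0}\big((s,x_{s})\text{ enters }\cG\text{ before }x_{s}\text{ leaves }B_{2\rho_{0}}\big)\geq1/2 .
\end{equation}

Let us first see why this is enough. Start the process from a point of $\cG$ with $0\leq t\leq1$. By \eqref{stay} and Lemma \ref{lem:entropy}, with probability at least $\Lambda^{-1/4}/4$ it moves by less than $\rho_{0}$ up to time one. Thus \eqref{hit} and the strong Markov property give $\pi(3\rho_{0},1)\leq1-\Lambda^{-1/4}/8$. By \eqref{submult},
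$$
\pi(\Lambda,1)\leq\big(1-\Lambda^{-1/4}/8\big)^{\lfloor\Lambda/(3\rho_{0})\rfloor}.
$$
Since $\Lambda/\rho_{0}$ is a constant multiple of $\Lambda^{1/2}$, the right side tends to zero as $\Lambda\to\infty$.

{\em Step 1. A tree of stopping times.} We define stopping times $\sigma_{\xi}$ indexed by the words $\xi$ of length at most $J$ in the letters $1,\dots,n$. For the empty word, $\sigma_{\emptyset}=0$. If $\xi$ has length $i-1$ and $l$ is a letter, let
$$
\sigma_{\xi l}=(\sigma_{\xi}+\tau_{i-1})\wedge\inf\{s\geq\sigma_{\xi}:|x_{s}-x_{\sigma_{\xi}}|=4l\rho_{i}\}.
$$
Note that $4n\rho_{i}=\rho_{i-1}$. For a word $\xi$ of length $i$ put
$$
z_{\xi}=(\sigma_{\xi}+\tau_{i},\,x_{\sigma_{\xi}+\tau_{i}}),
$$
and call $\xi$ fast if $|x_{s}-x_{\sigma_{\xi}}|\geq\rho_{i}$ for some $s\in[\sigma_{\xi},\sigma_{\xi}+\tau_{i}]$.

By the hypothesis and \eqref{submult}, $\pi(\rho_{J},\tau_{J})\leq2^{-k}$. So the probability that some word of length $J$ is fast is at most $1/4$.

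{\em Step 2. The near parts of the potentials.} For $1\leq i\leq J$, let $\cE_{i}$ be the set of $(t,x)$ such that $|x|<\Lambda$ and
$$
\int_{t}^{t+\tau_{i+1}}T_{t,s}f^{2}(x)\,ds>1\quad\text{or}\quad\int_{t}^{t+\lambda^{2}}T_{t,s}g^{2}(x)\,ds>1 .
$$
The first integral has norm at most $K^{2}\tau_{i+1}$ in $L_{d/2}(\bR^{d})$. For the second one we use \eqref{near} and the equality $\lambda^{2-4/q}=\Lambda^{-2d}$. By Chebyshev's inequality, each time section of $\cE_{i}$ has measure at most
$$
K^{d}\tau_{i+1}^{d/2}+N_{0}\Lambda^{-d}\leq\big(K^{d}\Lambda^{-d/(2J)}+N_{0}\Lambda^{-d/2}\big)\tau_{i}^{d/2}.
$$
Apply the strong Markov property at $\sigma_{\xi}$ and Theorem \ref{thm:nash}. For $\xi$ of length $i$ we obtain
$$
\sP_{0,0}(z_{\xi}\in\cE_{i})\leq N\Lambda^{-d\alpha_{0}/(2J)}.
$$

The number of words does not depend on $\Lambda$. Hence, for large $\Lambda$, the following event has probability at least $1/2$: no word of length $J$ is fast, and $z_{\xi}\notin\cE_{i}$ for each word $\xi$ of each length $i\geq1$. Fix a trajectory in this event. To prove \eqref{hit}, we show that it enters $\cG$ before leaving $B_{2\rho_{0}}$.

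{\em Step 3. The far parts of the potentials.} If the empty word is not fast, the trajectory stays in $B_{\rho_{0}}$ until time one, and we are done. Otherwise take a fast word $\xi$ of maximal length, and denote this length by $i-1$. Then $1\leq i\leq J$, and none of the words $\xi l$ is fast. Write $\sigma=\sigma_{\xi}$ and $z_{\xi l}=(t_{l},y_{l})$.

Up to time $t_{l}$ we have $|x_{s}|\leq\rho_{0}+\dots+\rho_{i}<2\rho_{0}$. It therefore suffices to find $l$ with $(t_{l},y_{l})\in\cG$, and we may assume that $t_{l}<1$ for all $l$.

Since $\xi$ is fast, $|x_{\sigma_{\xi l}}-x_{\sigma}|=4l\rho_{i}$ for all $l$. Since $\xi l$ is not fast, $|y_{l}-x_{\sigma_{\xi l}}|<\rho_{i}$. Hence the balls $B_{\rho_{i}}(y_{l})$ are disjoint, and by H\"older's inequality
\begin{equation}\label{share}
\frac1n\sum_{l=1}^{n}\|f(s,\cdot)\|^{2}_{L_{d}(B_{\rho_{i}}(y_{l}))}\leq K^{2}n^{-2/d}\quad\text{for all }s.
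\end{equation}
Moreover, $\sigma\leq t_{l}\leq\sigma+2\tau_{i-1}$.

Cut the integral defining $G_{1}f^{2}(t_{l},y_{l})$ at $s=t_{l}+\tau_{i+1}$ and at $s=\sigma+4\tau_{i-1}$. (Some of the three pieces may be empty.) The first piece is at most one, because $z_{\xi l}\notin\cE_{i}$. By \eqref{fbound} with $\rho=0$, the second piece is at most
$$
N_{0}K^{2}\ln(4\tau_{i-1}/\tau_{i+1})=N_{0}K^{2}\ln(4\Lambda^{2/J}).
$$
In the third piece $(s-\sigma)/2\leq s-t_{l}\leq1$. Use \eqref{fbound} with $\rho=\rho_{i}\geq\Lambda^{1/2}$, together with \eqref{share}. The mean over $l$ of the third pieces is then at most
$$
N_{0}K^{2}\big(n^{-2/d}+e^{-\Lambda/N_{0}}\big)\int_{\tau_{i-1}}^{1}\frac{ds}{s}\leq N_{0}K^{2}\big(n^{-2/d}\ln\Lambda+1\big).
$$
Finally, \eqref{far} and $z_{\xi l}\notin\cE_{i}$ give $G_{1}g^{2}(t_{l},y_{l})\leq N_{0}(1+\varepsilon^{2}\ln\Lambda)$ for every $l$.

Altogether, for at least one $l$,
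$$
G_{1}(|b|^{2})(t_{l},y_{l})\leq N_{0}\big[\varepsilon^{2}+K^{2}(J^{-1}+n^{-2/d})\big]\ln\Lambda+N_{0}K^{2}.
$$
We require $N_{0}\varepsilon^{2}\leq\delta/8$. We choose $J$ and $n$ so that $N_{0}K^{2}(J^{-1}+n^{-2/d})\leq\delta/8$, and we take $\Lambda$ so large that $N_{0}K^{2}\leq(\delta/4)\ln\Lambda$. Then $(t_{l},y_{l})\in\cG$, and \eqref{hit} follows. \qed

\medskip

{\bf Proof of Theorem \ref{thm:exit}}. Fix $\Lambda=\Lambda_{0}\vee(16d/\delta)^{1/2}$. We claim that for all $\tau>0$
\begin{equation}\label{median}
\pi(\Lambda\sqrt\tau,\tau)\leq1/2 .
\end{equation}
The drift of $x_{s}$ is bounded. So for all sufficiently small $\tau$ it moves $x_{s}$ by at most $\Lambda\sqrt\tau/2$ in time $\tau$. By Doob's inequality, the martingale part reaches the size $\Lambda\sqrt\tau/2$ with probability at most $8d/(\delta\Lambda^{2})\leq1/2$. Thus \eqref{median} holds for small $\tau$. After a dilation, Lemma \ref{lem:induction} says that \eqref{median} for $\tau/\Lambda$ implies \eqref{median} for $\tau$. This proves the claim.

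The rest is a standard chaining argument. Let $n\geq1$ and $\tau'=\rho^{2}/(n\Lambda)^{2}$. By \eqref{median}, from any starting point the time $\sigma$ needed to move by $\rho/n$ satisfies
$$
\sE e^{-\sigma/\tau'}\leq(1+e^{-1})/2\leq e^{-1/3}.
$$
Moving by $\rho$ takes at least $n$ successive moves of this kind. Hence
$$
\pi(\rho,\tau)\leq\exp\big(n^{2}\Lambda^{2}\tau/\rho^{2}-n/3\big).
$$
For $n=\lfloor\rho^{2}/(6\Lambda^{2}\tau)\rfloor$ this gives $\pi(\rho,\tau)\leq e^{-n/6}$, which is also true if $n=0$. \qed

\section{An endpoint version of the Aronson--Serrin theorem}\label{sec:harnack}

In the following theorem $a$ and $b$ are only assumed to be measurable. The number $r=r(d,\delta,q,K)$ is taken from Corollary \ref{cor:Lr}.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $q\in(2,d+2]$, $K\in[1,\infty)$, and $b\in\cB(K,\varepsilon_{0})$, where $\varepsilon_{0}=\varepsilon_{0}(d,\delta,q)>0$. In particular, $b$ may be any drift satisfying \eqref{endpoint}. Let $u$ be a weak solution of $\cL u=h$ in a neighborhood of $\bar C_{2R}$. Assume that in this neighborhood $h\in L_{r}$, and either $b$ is bounded or $b^{i}D_{i}u\in L_{r}$. Put
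$$
H=R^{2-(d+2)/r}\|h\|_{L_{r}(C_{2R})}.
$$
Then the following holds with $\alpha>0$ and $N$ depending only on $d,\delta,q,K$.

a) If $u\geq0$ in $C_{2R}$, then $u(R^{2},y)\leq Nu(0,x)+NH$ for $|x|,|y|\leq R$.

b) For $0<\rho\leq R$,
$$
\osc_{C_{\rho}}u\leq N(\rho/R)^{\alpha}\big(\osc_{C_{2R}}u+H\big).
$$
\end{theorem}

Since $r>(d+2)/2$, under either assumption $u$ has a continuous version by the classical theory \cite{LSU}, and this is the version we mean. If $a$ is the identity matrix, the theorem applies to all solutions in $W^{1,2}_{r}$, whether or not $b$ is bounded.

We need one more lemma, in which the coefficients are again smooth as in Section \ref{sec:prelim}.

\begin{lemma}\label{lem:tube}
For each $\mu>0$ there is $c(\mu)\in(0,1/2]$, depending only on $\mu,d,\delta,q,K$, with the following property. If $|x-y|\leq3R/4$, $R^{2}/16\leq s-t\leq R^{2}$, $\Gamma\subset B_{3R/4}(y)$, and $|\Gamma|\geq\mu R^{d}$, then
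$$
\sP_{t,x}\big(x_{s}\in\Gamma,\ \max_{t\leq\sigma\leq s}|x_{\sigma}-y|<R\big)\geq c(\mu).
$$
\end{lemma}

Proof. Take $R=1$, $t=0$, $y=0$. By Theorem \ref{thm:exit} we can fix $\tau\leq1/32$ with $\pi(1/8,\tau)\leq1/4$. Let $\psi=G_{s}(|b|^{2})(\tau,\cdot)$. By \eqref{near} and the bound $\|T_{\tau,\sigma}f^{2}\|_{L_{d/2}}\leq K^{2}$, the integral of $\psi$ over $B_{1}$ is at most $N$. Chebyshev's inequality and Theorem \ref{thm:nash} then give $N_{1}$ such that
$$
\sP_{0,x}\big(x_{\tau}\in B_{1},\ \psi(x_{\tau})>N_{1}\big)\leq1/4 .
$$
So with probability at least $1/2$ the process stays in $B_{7/8}$ up to time $\tau$ and $\psi(x_{\tau})\leq N_{1}$. By \eqref{lower} and Lemma \ref{lem:entropy}, from any such position it arrives in $\Gamma$ at time $s$, without leaving $B_{1}$, with probability at least $e^{-N/\mu}$. \qed

\medskip

{\bf Proof of Theorem \ref{thm:main}}. In the proof of a) we take $R=1$.

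{\em Step 1. Smooth coefficients and $h=0$.} In this step it suffices that $u\geq0$ be continuous in $\bar C_{2}$ and a smooth solution in $C_{2}$. We follow the scheme of Krylov and Safonov \cite{KS}. Let $c_{1}=c(|B_{1/16}|)$ and $\gamma=\log_{2}(1/c_{1})$. We may assume that $u(1,y)>0$. The function
$$
(1/4-\varrho)^{\gamma}\max_{\bar C_{\varrho}(1,y)}u,\qquad0\leq\varrho\leq1/4,
$$
where $\bar C_{0}(1,y)=\{(1,y)\}$, attains its maximum at some $\varrho_{0}<1/4$. Let $M=u(t',x')$ be the maximum of $u$ over $\bar C_{\varrho_{0}}(1,y)$, and put $\rho=(1/4-\varrho_{0})/2$. Then $|x'|\leq5/4$ and
\begin{equation}\label{doubling}
u(1,y)\leq(8\rho)^{\gamma}M,\qquad u\leq2^{\gamma}M\ \text{ in }\bar C_{\rho}(t',x').
\end{equation}

By Theorem \ref{thm:exit} there is $\theta=\theta(d,\delta,q,K)\in(0,1)$ with $\pi(\rho,\theta\rho^{2})\leq2^{-\gamma}/4$. Put
$$
s=t'+\theta\rho^{2},\qquad\Gamma=B_{\rho}(x')\cap\{u(s,\cdot)>M/2\}.
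$$
Start the process at $(t',x')$ and stop it at time $s$ or when it leaves $B_{\rho}(x')$. It\^o's formula gives
$$
M\leq M/4+M/2+2^{\gamma}M\,\sP_{t',x'}(x_{s}\in\Gamma).
$$
By Theorem \ref{thm:nash}, $|\Gamma|\geq\mu(2\rho)^{d}$ with $\mu=\mu(d,\delta,q,K)>0$.

Now let $\rho_{k}=2^{k}\rho$ and $s_{k}=s-\rho_{k}^{2}$, and choose $n$ with $1/8<\rho_{n}\leq1/4$. We apply Lemma \ref{lem:tube} $n+2$ times. In the ball $B_{2}$ it leads the process from $(0,x)$ to $\{s_{n}\}\times B_{\rho_{n}}(x')$. For $k=n,\dots,1$, in the ball $B_{2\rho_{k}}(x')$ it leads from $\{s_{k}\}\times B_{\rho_{k}}(x')$ to $\{s_{k-1}\}\times B_{\rho_{k-1}}(x')$. In the ball $B_{2\rho}(x')$ it leads from $\{s_{0}\}\times B_{\rho}(x')$ to $\{s\}\times\Gamma$. All these balls lie in $B_{2}$, and $c_{1}^{n}=2^{-n\gamma}\geq\rho^{\gamma}$. Since $u\geq0$, we obtain
$$
u(0,x)\geq c_{1}^{n+1}c(\mu)M/2\geq N^{-1}\rho^{\gamma}M .
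$$
Together with \eqref{doubling} this gives $u(1,y)\leq Nu(0,x)$.

{\em Step 2. Bounded $b$.} Set $b=0$ outside the given neighborhood. Let $Q=(-\eta,4)\times B_{2}$, with $\eta>0$ so small that $\bar Q$ lies in that neighborhood. Let $a_{n},b_{n}$ be mollifications of $a,b$, let $\cL_{n}$ be the corresponding operators, and take smooth $h_{n}\to h$ in $L_{r}(Q)$. Let $u_{n}$ solve $\cL_{n}u_{n}=h_{n}$ in $Q$ and equal $u$ for $t=4$ and for $|x|=2$. Then
$$
\cL_{n}(u_{n}-u)=h_{n}-h+D_{i}\big((a^{ij}-a_{n}^{ij})D_{j}u\big)+(b^{i}-b_{n}^{i})D_{i}u .
$$
By the energy estimate, $u_{n}\to u$ in $L_{2}(Q)$. By the De Giorgi--Nash theorem, the convergence is locally uniform in $Q$. Both facts use the bound on $|b|$, but only to establish convergence.

Let $v_{n}$ solve $\cL_{n}v_{n}=0$ with the same boundary values. Then $v_{n}\geq0$ in $\bar C_{2}$. Since $b_{n}\in\cB(K,\varepsilon_{0})$, estimate \eqref{krylov} gives $|u_{n}-v_{n}|\leq N\|h_{n}\|_{L_{r}(C_{2})}$ in $C_{2}$. Applying Step 1 to $v_{n}$ and letting $n\to\infty$, we get a).

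{\em Step 3. The case $b^{i}D_{i}u\in L_{r}$.} The function $u$ solves the equation with drift $bI_{|b|\leq n}\in\cB(K,\varepsilon_{0})$ and right-hand side $h-I_{|b|>n}b^{i}D_{i}u$. The latter tends to $h$ in $L_{r}$, so a) follows from Step 2.

{\em Step 4. Proof of b).} For $(t,x)\in C_{R/2}$ put $R'=(R^{2}-t)^{1/2}$. Then $C_{2R'}(t,0)\subset C_{2R}$. By a), nonnegative solutions therefore satisfy
$$
u(R^{2},0)\leq N\inf_{C_{R/2}}u+NH.
$$
Apply this to $\sup_{C_{2R}}u-u$ and to $u-\inf_{C_{2R}}u$, and add the results. We get
$$
\osc_{C_{R/2}}u\leq(1-1/N)\osc_{C_{2R}}u+2H .
$$
Since $2-(d+2)/r>0$, iteration gives b). \qed

\begin{corollary}
If $b\in\cB(K,\varepsilon_{0})$ is locally bounded, then every bounded weak solution of $\cL u=0$ in $(0,\infty)\times\bR^{d}$ is constant.
\end{corollary}

This follows by shifting the cylinders in b) and letting $R\to\infty$.

\begin{remark}
For every $b\in\cB(K,\varepsilon_{0})$ and every bounded continuous $\eta$, the problem $\cL u=0$ for $t<0$, $u(0,\cdot)=\eta$, has a bounded weak solution obeying a) and b). Indeed, let $u_{n}$ be the bounded solutions corresponding to the mollified coefficients. By Theorems \ref{thm:main} and \ref{thm:exit} they are locally equicontinuous up to $t=0$. Multiplying the equation by $u_{n}\zeta^{2}$, where $\zeta$ is a cut-off function, bounds $Du_{n}$ locally in $L_{2}$ in terms of $\sup|\eta|$ and local $L_{2}$ norms of $b$. Since $b_{n}\to b$ locally in $L_{2}$, any limit point of $u_{n}$ is a solution with the required properties.
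\end{remark}

\section{Drifts in other critical spaces}\label{sec:other}

Because $\varepsilon_{0}$ does not depend on $K$, Theorem \ref{thm:main} extends to several other classes of drifts, with no restriction on their size. Below, $L_{m,\nu}$ are the Lorentz spaces, so that $L_{m,\infty}$ is weak $L_{m}$.

\begin{theorem}\label{thm:other}
Let $M<\infty$ and let one of the following conditions hold.

(i) $d<m<\infty$, $d/m+2/\ell=1$, and the function $t\to\|b(t,\cdot)\|_{L_{m,\infty}}$ has norm at most $M$ in $L_{\ell,\infty}(\bR)$.

(ii) $d\geq3$, $1\leq\nu<\infty$, and $\|b(t,\cdot)\|_{L_{d,\nu}}\leq M$ for all $t$.

(iii) $2<m<d$, $1\leq\nu<\infty$, and for all $t$
$$
\sum_{Q}l(Q)^{\nu}\big[(|b(t,\cdot)|^{m})_{Q}\big]^{\nu/m}\leq M^{\nu},
$$
where $Q$ runs through the dyadic cubes in $\bR^{d}$ and $l(Q)$ is the side length of $Q$.

Then the assertions of Theorem \ref{thm:main} hold with $r,\alpha,N$ depending only on $d,\delta,M$, and the exponents in the condition.
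\end{theorem}

Proof. In each case we first choose $q$. Then, for any $\eta>0$, we write $|b|=f+g$ with $f$ bounded in $L_{\infty}(L_{d})$ by a constant depending on $\eta$, and with $\|g\|_{E_{q,1}}\to0$ as $\eta\to0$, uniformly in $b$. Here $N$ depends only on $d$, $M$, and the exponents.

(i) Let $h(t)=\|b(t,\cdot)\|_{L_{m,\infty}}$ and $\lambda=\eta h^{\ell/2}$. Put $f=|b|I_{|b|>\lambda}$. Since $\ell/2=m/(m-d)$, integration of the distribution function gives
$$
\|f(t,\cdot)\|_{L_{d}}^{d}\leq Nh^{m}\lambda^{d-m}=N\eta^{d-m},
$$
$$
\|g(t,\cdot)\|_{L_{2m}}\leq N(h\lambda)^{1/2}=N\eta^{1/2}h^{\ell/\ell_{1}},
$$
where $\ell_{1}=4\ell/(\ell+2)\in(2,4)$. Note that $d/(2m)+2/\ell_{1}=1$. Take $q=1+\ell_{1}/2\in(2,\ell_{1})$. The mean value of $h^{q\ell/\ell_{1}}$ over an interval of length $\rho^{2}$ is at most $N\rho^{-2q/\ell_{1}}$. Together with H\"older's inequality in $x$, this yields $\|g\|_{E_{q,1}}\leq N\eta^{1/2}$.

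(ii) For fixed $t$ let $\Gamma_{k}=\{x:2^{k}<|b|\leq2^{k+1}\}$ and $c_{k}=2^{k}|\Gamma_{k}|^{1/d}$. Then $\sum_{k}c_{k}^{\nu}\leq N$. Let $f=|b|$ on those $\Gamma_{k}$ for which $c_{k}>\eta$, and let $f=0$ elsewhere. There are at most $N\eta^{-\nu}$ such sets, so $\|f(t,\cdot)\|^{d}_{L_{d}}\leq N\eta^{-\nu}$. Also $\|g(t,\cdot)\|_{L_{d,\infty}}\leq N\eta$, which implies $\|g\|_{E_{q,1}}\leq N\eta$ for $q=5/2$.

(iii) Take $q=1+m/2$. For fixed $t$, call $Q$ bad if its term in the sum exceeds $\eta^{\nu}$. There are at most $(M/\eta)^{\nu}$ bad cubes. Define $\Theta$ by $\Theta^{q-m}M^{m}=\eta^{q}$. Let $f=|b|$ on the union of the sets $Q\cap\{|b|\leq\Theta/l(Q)\}$ over all bad $Q$, and let $f=0$ elsewhere. Then $\|f(t,\cdot)\|^{d}_{L_{d}}\leq\Theta^{d}(M/\eta)^{\nu}$.

We claim that $l(Q)^{q}(g^{q})_{Q}\leq\eta^{q}$ for every dyadic $Q$. If $Q$ is not bad, this follows from H\"older's inequality. If $Q$ is bad, it follows from the bound $g^{q}\leq(\Theta/l(Q))^{q-m}|b|^{m}$ on $Q$. Hence $\|g\|_{E_{q,1}}\leq N\eta$. \qed

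\begin{remark}
The function $u=|x|^{2}$ satisfies $\Delta u+b^{i}D_{i}u=0$ with $b=-d\,x/|x|^{2}$. Here $b^{i}D_{i}u$ is bounded, and yet \eqref{harnack} fails. Thus one cannot take $m=d$ in (i), or $\nu=\infty$ in (ii) and (iii), and for $d\geq3$ one cannot drop the smallness of $g$ in \eqref{class}. In particular, for $d\geq3$, assertion a) of Theorem \ref{thm:main} holds for all drifts in $L_{\infty}(L_{d,\nu})$ if and only if $\nu<\infty$.
\end{remark}

\begin{remark}
The exponent $\alpha$ must depend on $K$, even if $a$ is the identity matrix. Given $\theta\in(0,1)$, take a smooth $U$ such that $U'>0$ on $(0,\infty)$, $U(y)=-1+\theta y^{2}/(4d)$ for small $y$, and $U(y)=y^{\theta}-\theta(\theta+d-2)y^{\theta-2}$ for large $y$. Define $\beta$ by
$$
U''+(d-1)U'/y-yU'/2+\theta U/2+\beta U'=0 .
$$
Then $\beta$ is bounded and is $O(y^{-3})$ at infinity. For $t>0$ the function $u=t^{\theta/2}U(t^{-1/2}|x|)$ solves the equation with the drift $t^{-1/2}\beta(t^{-1/2}|x|)\,x/|x|$, and this drift satisfies \eqref{endpoint} with some $K=K(d,\theta)$. Apply b) in $C_{2}(t,0)$ and let $t\downarrow0$. Since $u(t,0)=-t^{\theta/2}$, we find that $\alpha\leq\theta$ for this $K$.
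\end{remark}

\end{document}
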